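\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rk}{Rk}
\DeclareMathOperator{\Sym}{Sym}
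\DeclareMathOperator{\GL}{GL}

\title{The boundedness of algebraically completely integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider algebraically completely integrable systems with $n$ degrees of freedom whose Poisson structure is regular on some projective model of the phase space. This holds for every constant, linear or quadratic bracket. We show that the Liouville tori and the flows of all such systems that are irreducible and of maximal variation belong, birationally, to finitely many algebraic families. In particular, the tori carry a polarization of bounded degree, and only finitely many monodromy groups occur. The bounds depend on $n$ alone. Every reducible system of maximal variation is built from these families. The proof uses N\'eron models, the positivity of the Hodge bundle and rational curves.
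\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{periodic Toda lattice on $\mathfrak{sl}_{n+1}(\C)$} is the Lax equation
\begin{equation}\label{lax}
\dot L(\lambda)=[L(\lambda),L(\lambda)_-],
\end{equation}
where $L(\lambda)$ is a periodic tridiagonal matrix. It is Hamiltonian for a linear Poisson structure. Its general complex level sets are affine parts of the Jacobians of the curves $y^2=P(x)^2-4c$, where $c$ is a Casimir and the coefficients of $P$ are the Hamiltonians. The flows are linear on these Jacobians. This is the model for the following notion, which we state in birational form (see \cite{AMV} for the affine form).

\begin{definition}\label{def:aci}
Let $X$ be an irreducible complex Poisson variety of dimension $2n$ and generic rank $2n$. An \emph{algebraically completely integrable (a.c.i.) system with $n$ degrees of freedom} on $X$ is a dominant rational map $\pi:X\dashrightarrow B$, with irreducible general fibre and $\dim B=n$, such that:
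\begin{enumerate}
\item[(1)] the functions of the field $K=\C(B)\subset\C(X)$ are in involution;
\item[(2)] the generic fibre of $\pi$ is birational to a torsor under an abelian variety $A$ over $K$;
\item[(3)] the Hamiltonian vector fields $\X_f$, $f\in K$, are translation invariant on this torsor.
\end{enumerate}
\end{definition}

\noindent
A system with Casimirs is covered by taking for $X$ a component of one of their level sets.

Equation (\ref{lax}) has many extensions. Van Moerbeke and Mumford \cite{MM} linearized its analogues for periodic band matrices. Ben Abdeljelil \cite{BA} proved the Liouville integrability of the periodic Full Kostant-Toda lattice on each simple Lie algebra, and conjectured the same for the intermediate bands. One may also change the Lie algebra, the $R$-matrix, the symplectic leaf and the Hamiltonians. There are infinitely many choices even when $n$ is fixed, so one would like to know how many different a.c.i.\ systems they can produce.

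The known classifications suggest that there are few, but each concerns Hamiltonians of a prescribed shape. Adler and van Moerbeke showed that algebraic integrability leads from exponential interactions to affine Dynkin diagrams \cite{AM1}. They also treated geodesic flows on $SO(4)$ \cite{AM2}, and Haine treated $SO(N)$ \cite{Ha}. For the scale invariant systems of Seiberg-Witten theory, Caorsi and Cecotti \cite{CC} and Argyres and Martone \cite{ArM} found that finitely many scaling weights occur for each $n$. General finiteness theorems are known when $X$ is a \emph{compact symplectic} variety. The first ones, under additional hypotheses, are due to Sawon \cite{Sa} and Kamenova \cite{Kam}. Engel, Filipazzi, Greer, Mauri and Svaldi \cite{EFGMS} then proved that primitive symplectic varieties of given dimension with a Lagrangian fibration form finitely many deformation classes. These theorems use the triviality of the canonical class. They do not apply to Toda lattices or tops, whose symplectic forms have poles at infinity.

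The aim of this article is to prove a finiteness theorem for a.c.i.\ systems on arbitrary projective Poisson varieties. We attach to a system the triple $(K,A,\rho)$, where $\rho(df)=\X_f$. It describes the Liouville tori and the flows on them. We call the system \emph{irreducible} if $A$ is simple over $K$, and of \emph{maximal variation} if its tori depend on $n$ moduli. The second property holds as soon as there is one non-degenerate equilibrium. The main result is the following (Theorem \ref{main} and Corollary \ref{cor:main}).

\begin{quote}\itshape
For each $n$, the triples $(K,A,\rho)$ of all irreducible a.c.i.\ systems of maximal variation on projective Poisson varieties of dimension $2n$ belong to finitely many algebraic families.
\end{quote}

\noindent
The theorem applies to all algebraic symplectic leaves of Poisson brackets of degree at most two. There is no restriction on the dimension of the ambient space or on the degrees of the integrals, and no homogeneity or Lax pair is assumed. It does not bound the torsor of Definition \ref{def:aci}, which is impossible (Remark \ref{rem:sharp}), and it leaves open the case of non-maximal variation.

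The main step is a uniform lower bound for the slopes of the tangent bundle of $B$ (Proposition \ref{slope}). We show that a very small slope would produce rational curves along which a factor of the tori is constant. The passage from slopes to degrees is a jet count in the tradition of Poincar\'e and Siegel; see \cite{LZ,BY} for recent versions. The idea of bounding the polarization through Zarhin's trick and the monodromy is taken from \cite{EFGMS}.

The plan is as follows. Section \ref{s2} defines the family of tori of a system and gives the criterion for maximal variation. Section \ref{s3} shows what the Poisson structure of a compactification imposes on this family. In Section \ref{s4} we state the main theorem and prove it in three steps. Section \ref{s5} deals with reducible systems, and Section \ref{s6} contains a conjecture.

\section{Definition of the family of tori of an a.c.i.\ system}\label{s2}

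\subsection{Lagrangian families}

For an a.c.i.\ system, the map $df\mapsto\X_f$ is a $K$-linear isomorphism $\rho:\Omega_{K/\C}\to\Lie A$. Choose a smooth variety $U$ with function field $K$, small enough for $A$ to extend to an abelian scheme $\cA\to U$ and for $\rho$ to extend to an isomorphism $T^*U\to\Lie\cA$. Then
\[
\cA=T^*U/\Lambda,
\]
where $\Lambda$ is the local system with fibres $H_1(\cA_b,\Z)$. The local sections of $\Lambda$ are closed holomorphic $1$-forms, namely the differentials of the action variables. Indeed, up to sign, they are the integrals of the symplectic form along $1$-cycles of the fibres, and these cycles can be chosen away from its poles.

\begin{definition}
A \emph{Lagrangian family of dimension $n$} is a triple $(K,A,\rho)$, where $K$ is a function field of transcendence degree $n$ over $\C$, $A$ is an abelian variety over $K$, and $\rho:\Omega_{K/\C}\to\Lie A$ is an isomorphism for which the local sections of $\Lambda$ are closed. It is \emph{irreducible} if $A$ is simple over $K$. It has \emph{maximal variation} if the period map of $\cA\to U$ has generic rank $n$. Its \emph{monodromy group} is the image of $\pi_1(U)$ in $\GL(\Lambda_b)\simeq\GL_{2n}(\Z)$.
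\end{definition}

\begin{definition}
A class of Lagrangian families is \emph{bounded} if there are a scheme $S$ of finite type over $\C$, a smooth morphism of finite type $\mathcal U\to S$ with irreducible fibres, an abelian scheme $\cA\to\mathcal U$ and an isomorphism $\Omega_{\mathcal U/S}\to\Lie\cA$, such that each member of the class is isomorphic to the restriction of these data to the generic point of $\mathcal U_s$, for some $s\in S(\C)$.
\end{definition}

We use four standard facts on a polarized abelian scheme $\cA$ over a smooth connected variety $U$. We identify the real bundles $\Lambda_\R$ and $\Lie\cA$, and we denote the complex structure by $J$.
\begin{enumerate}
\item[(H1)] The functor $\cA\mapsto(\Lambda,J)$ is an equivalence with polarizable variations of Hodge structure of type $(-1,0),(0,-1)$. The monodromy representation on $\Lambda_\Q$ is semisimple \cite[4.2.6, 4.4.3]{D1}.
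\item[(H2)] If $u$ is a flat endomorphism of $\Lambda_\R$, then so is $e^{\theta J}ue^{-\theta J}$ for all $\theta\in\R$. The vectors with bounded monodromy orbit form a $J$-stable local subsystem, on which $J$ is flat. Both facts follow from \cite[Proposition 1.13]{D2}; for the second, note that an irreducible unitary local system has a single Hodge type.
\item[(H3)] Suppose that $U$ is the complement of a simple normal crossing divisor in a smooth projective variety $B$, and that the $3$-torsion $\cA[3]$ is constant. Then the local monodromies are unipotent, and $\cA$ extends uniquely to a semi-abelian scheme over $B$ \cite[V.6.7]{FC}. The dual $E$ of its Lie algebra, the \emph{Hodge bundle}, is nef \cite{Kaw}.
\item[(H4)] If moreover $B$ is a curve, every subbundle of degree zero of $E^*$ is, over $U$, a local subsystem of $\Lambda_\R$ with bounded monodromy \cite{Si}.
\end{enumerate}
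The Hodge bundle is compatible with pull-back. It is unchanged by isogenies, which are \'etale in characteristic zero.

\subsection{Maximal variation}

The next lemma is a form of the cubic condition of Donagi and Markman \cite{DM}. Related arguments are used for hyperk\"ahler manifolds in \cite{Bak}.

\begin{lemma}\label{split}
Let $(K,A,\rho)$ be a Lagrangian family of maximal variation, and let $V\subset\Lambda_\R$ be a $J$-stable local subsystem of real rank $2r$.
\begin{enumerate}
\item[(1)] The period map of $V$ has generic rank $r$.
\item[(2)] Let $\phi:U\to T$ be a smooth morphism with connected fibres, along which $J|_V$ is flat. Then the flat sections of $V$ are locally pull-backs of $1$-forms on $T$. In particular $V\subset\phi^*T^*T$, and $V$ has trivial monodromy along the fibres of $\phi$.
\item[(3)] Every flat endomorphism of $\Lambda_\R$ commutes with $J$.
\end{enumerate}
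\end{lemma}

\begin{proof}
(1) Let $V'$ be the orthogonal of $V$ for a polarization, so that $T^*U=V\oplus V'$. Locally, choose flat sections $da_1,\dots,da_r$ forming a complex basis of $V$, and flat sections $db_1,\dots,db_{n-r}$ forming a complex basis of $V'$. Then $(a,b)$ is a system of coordinates. Any flat section $\sum\tau_i\,da_i$ of $V$ is closed, so the $\tau_i$ depend only on $a$. Thus the period map of $V$ depends only on $a$, and likewise that of $V'$ depends only on $b$. Together they have generic rank $n$, which gives (1).

(2) The period map of $V$ is constant along the fibres of $\phi$. By (1), so is $a$. A flat section of $V$ is therefore a closed form which vanishes on the fibres, hence locally a pull-back. Along $\phi^{-1}(t)$ it is given by a fixed element of $T^*_tT$, so it has no monodromy there.

(3) Write $u=u^++u^-$, with $u^+$ linear and $u^-$ antilinear for $J$. We have $e^{\theta J}ue^{-\theta J}=u^++e^{2\theta J}u^-$, so $u^-$ and $Ju^-$ are flat by (H2). The image of $u^-$ is then a $J$-stable local subsystem on which $J$ is flat. It is zero by (2), applied with $T$ a point.
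\end{proof}

For the Toda lattice (\ref{lax}), maximal variation follows from Torelli's theorem. The following criterion needs no spectral curve. A \emph{non-degenerate equilibrium} is a smooth point of $X$, where the Poisson structure has rank $2n$, at which some $f_1,\dots,f_n\in K$ are regular and critical, with Hessians spanning a Cartan subalgebra of $\mathfrak{sp}_{2n}(\C)$.

\begin{proposition}\label{equil}
An a.c.i.\ system with a non-degenerate equilibrium has maximal variation.
\end{proposition}

\begin{proof}
By Vey's theorem \cite{Vey}, there are holomorphic Darboux coordinates on a polydisc $|x_j|,|y_j|<\epsilon$ in which $(f_1,\dots,f_n)$ is an invertible function of the products $I_j=x_jy_j$. For $I$ outside a proper analytic subset of the polydisc $|I_j|<\epsilon^2$, the local level set is a product of annuli. A dense open part of it embeds in one of the tori, and the $I_j$ are local coordinates on $U$. The flow of $I_j$ has period $2\pi i$, so $2\pi i\,dI_j$ is a section of $\Lambda$. Let $\mathrm{vol}(I)$ be the volume of the torus in the time coordinates of these flows. Comparison with the annuli gives
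\begin{equation}\label{annuli}
\mathrm{vol}(I)\geqslant\prod_{j=1}^n2\pi\log\frac{\epsilon^2}{|I_j|}.
\end{equation}

Let $ds_1,\dots,ds_{2n}$ be a local basis of $\Lambda$, and put $\tau=(\partial s_k/\partial I_j)$. The matrix $\tau$ determines $\mathrm{vol}(I)$. It is a function of the period point, because the $2\pi i\,dI_j$ are flat. If the variation is not maximal, the level sets of $\tau$ have positive dimension. They are the fibres of the Gauss map of the graph of $s$, so the general ones are open in affine subspaces. Hence there is a line $\ell$, through a general point $I^0$ with all $|I^0_j|<\epsilon^2/4$, on which $\tau$ is locally constant. The intersection of $\ell$ with the polydisc is convex, and by analytic continuation $\mathrm{vol}$ is constant on it, outside a discrete set.

Choose $j$ for which the $j$-th component of the direction of $\ell$ has the largest modulus. Then $\ell$ meets $\{I_j=0\}$ at a point where all $|I_k|<\epsilon^2/2$. This contradicts (\ref{annuli}).
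\end{proof}

\section{Poisson structure on a compactification of the phase space}\label{s3}

\subsection{Brackets of degree at most two}

\begin{proposition}\label{compact}
Give the coordinates $x_i$ of $\C^s$ positive integral weights $\nu_i$. Consider a polynomial Poisson bracket such that $\{x_i,x_j\}$ has weighted degree at most $\nu_i+\nu_j$. Then every irreducible closed Poisson subvariety $Y\subset\C^s$ is an open subset of a projective Poisson variety.
\end{proposition}

\begin{proof}
Let $\OO(Y)_{\leqslant k}$ be the image of the polynomials of weighted degree at most $k$. The Rees algebra $\bigoplus_k\OO(Y)_{\leqslant k}\,t^k$ is finitely generated. With $t$ central, it is stable under the bracket, which has degree zero. The degree zero parts of its localizations are therefore Poisson algebras. So its Proj is a projective Poisson variety, in which $Y=\{t\neq0\}$.
\end{proof}

With all $\nu_i=1$, this covers the constant, linear and quadratic brackets. In particular it covers the $R$-matrix brackets on the phase spaces of \cite{BA}.

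\subsection{The Hamiltonian vector fields near singular fibres}

Let $(K,A,\rho)$ be a Lagrangian family, and let $w$ be a discrete valuation of $K$, trivial on $\C$. Choose a finite extension $(K_1,w_1)$ over which $A$ has semistable reduction, with N\'eron model $\mathcal N$ over $\OO_{w_1}$. We say that $\rho$ \emph{has no pole at $w$} if
\[
\rho(df)\in\Lie\mathcal N\qquad\text{for all }f\in\OO_w.
\]
This does not depend on $(K_1,w_1)$, since semi-abelian models commute with base change.

\begin{definition}\label{def:proj}
The family $(K,A,\rho)$ is of \emph{projective type} if there is a normal projective variety $X$, with $K\subset\C(X)$, such that for every prime divisor of $X$ the induced valuation of $K$ is either trivial or one at which $\rho$ has no pole.
\end{definition}

\begin{proposition}\label{nopole}
The Lagrangian family of an a.c.i.\ system on a projective Poisson variety $X$ is of projective type.
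\end{proposition}

\begin{proof}
The normalization of a Poisson variety is Poisson \cite{Kal}, so we may assume that $X$ is normal. Let $v$ be the valuation of a prime divisor of $X$, and suppose that its restriction $w$ to $K$ is not trivial. Let $z$ and $t=uz^e$ be uniformizers of $v$ and $w$, where $u$ is a unit.

For $f\in\OO_w$, the derivation $\X_f$ preserves $\OO_v$, because the bracket is regular. It kills $t$, so that
\[
e\,\X_f(z)/z=-\X_f(u)/u\in\OO_v.
\]
Thus $\X_f$ is logarithmic at $v$. In characteristic zero, it follows that $\X_f$ preserves the valuation rings over $v$ in all finite extensions of $\C(X)$.

Choose a finite extension $K_1$ of $K$ which contains $t^{1/e}$, splits the torsor, and makes $A$ semistable. Then $\C(X)\otimes_KK_1$ is the function field of $A_{K_1}$. Extend $v$ to a valuation $v_1$ of this field, with restriction $w_1$ to $K_1$. By Abhyankar's lemma, $\OO_{w_1}\subset\OO_{v_1}$ has ramification index one. N\'eron models commute with such extensions \cite[7.2]{BLR}, so the generic point of $A_{K_1}$ extends to a point $x\in\mathcal N(\OO_{v_1})$.

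For an invariant $1$-form $\beta$ on $\mathcal N$, we have $x^*\beta\in\Omega_{\OO_{v_1}/\OO_{w_1}}$. Hence
\[
\beta(\rho(df))=(x^*\beta)(\X_f)\in\OO_{v_1}\cap K_1=\OO_{w_1}.
\]
This means that $\rho(df)\in\Lie\mathcal N$.
\end{proof}

\section{The boundedness of irreducible a.c.i.\ systems}\label{s4}

\begin{theorem}\label{main}
For each $n\geqslant1$, the irreducible Lagrangian families of dimension $n$, of maximal variation and of projective type, form a bounded class. Their abelian varieties admit polarizations of degree bounded in terms of $n$, and their monodromy groups fall into finitely many conjugacy classes in $\GL_{2n}(\Z)$.
\end{theorem}

\begin{proof}
There are three steps, which occupy the next three subsections.
\begin{enumerate}
\item[(1)] Along suitable curves, all the slopes of the tangent bundle of the base are at least a fixed fraction of the degree of the Hodge bundle (Proposition \ref{slope}).
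\item[(2)] It follows that the families with a polarization of given degree form a bounded class (Proposition \ref{fixed}).
\item[(3)] The degree of a suitable polarization is bounded, and there are finitely many monodromy groups (Proposition \ref{polar}).
\end{enumerate}
The theorem is the conjunction of (2) and (3).
\end{proof}

Together with Propositions \ref{equil}, \ref{compact} and \ref{nopole}, this gives the result announced in the introduction.

\begin{corollary}\label{cor:main}
The conclusions of Theorem \ref{main} hold for all irreducible a.c.i.\ systems with $n$ degrees of freedom on projective Poisson varieties which have maximal variation, in particular for those with a non-degenerate equilibrium. They hold for all such systems on the algebraic symplectic leaves of Poisson brackets of degree at most two on $\C^s$, with bounds independent of $s$.
\end{corollary}

\begin{remark}\label{rem:sharp}
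(1) A condition at infinity is necessary. On the smooth affine surface $y^2=x^3+x+u^k$, with the symplectic form $du\wedge dx/y$, the function $u$ is an a.c.i.\ system whose $j$-invariant has degree $2k$.

(2) A condition on the variation is necessary. Any abelian variety is the fibre of an a.c.i.\ system on its own square, so that no bound on the polarization holds for $n\geqslant2$.

(3) The torsor cannot be bounded. Halphen pencils of every index are a.c.i.\ systems on rational Poisson surfaces.
\end{remark}

\noindent
\textbf{Notation.} In the rest of this section, $(K,A,\rho)$ is as in Theorem \ref{main} and $X$ is as in Definition \ref{def:proj}. We put
\[
N:=|\GL_{2n}(\Z/3)|,\qquad \kappa:=2n^2N.
\]
A \emph{model} is a smooth projective variety $B$ with function field $K$. We fix a projective embedding of $X$, and we let $C\subset X$ be a general linear section of dimension one. It is a smooth curve, and it avoids any given subset of codimension two. For every model we thus get a non-constant morphism $C\to B$, whose class we denote by $\gamma$. These curves cover a dense open subset of $B$. So $\gamma$ is \emph{movable}: it is non-negative on effective divisors.

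\subsection{The slopes of the tangent bundle of the base}

Let $\cG\subset\Lie A$ be a non-zero $K$-subspace, and shrink $U$ so that $\cG$ defines a subbundle. Let $R$ be a smooth projective curve with a rational map to $U$. On a finite cover $R'\to R$ where the $3$-torsion is constant, $\cG$ extends to a subbundle $\cG_{R'}$ of the dual Hodge bundle. The number
\[
d(\cG,R):=-\deg\cG_{R'}\,/\,[R':R]
\]
does not depend on $R'$.

\begin{lemma}\label{nef}
There are a model $B$ and a nef line bundle $L$ on $B$ such that:
\begin{enumerate}
\item[(1)] $L\cdot R=N\,d(\cG,R)$ for every curve $R$ that meets a fixed dense open subset of $B$;
\item[(2)] the curves $R$ with $L\cdot R=0$ do not cover a dense open subset of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The field $K'=K(A[3])$ is Galois over $K$, with a group $G$ of order dividing $N$. By equivariant resolution, $K'$ has a smooth projective model $B'$, with an action of $G$, to which (H3) applies and on which $\cG$ extends to a subbundle $\cG'\subset E^*$. The line bundle $L'=\det\cG'^*$ is $G$-equivariant. It is nef because $\cG'^*$ is a quotient of $E$. The stabilizers act trivially on the fibres of $L'^{\otimes N}$, so this power descends to a nef line bundle on $B'/G$. We take for $B$ a resolution of $B'/G$, and for $L$ the pull-back of that bundle.

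(2) Suppose the contrary. The curves in $B$ form countably many families, so one family of irreducible curves with $L\cdot R=0$ dominates $B$. Choose a dominant subfamily with a parameter space $T$ of dimension $n-1$. After shrinking, we obtain an \'etale map $U_1\to U$ and a smooth, topologically locally trivial fibration $\phi:U_1\to T$. Its fibres are connected open parts of curves $R$ with $d(\cG,R)=0$. The pull-back of our Lagrangian family to $U_1$ still has maximal variation.

On $U_1$, let $V\subset\Lambda_\R$ be the local subsystem of vectors whose orbit under the monodromy of the fibre of $\phi$ is bounded. By (H4), $V$ contains $\cG$. By (H2), $V$ is $J$-stable and $J|_V$ is flat along the fibres. Lemma \ref{split}(2) now shows that $V$ has complex rank at most $n-1$, and that the monodromy of the fibres acts trivially on $V$. Thus $V$ is exactly the space of invariants of that monodromy, and it is defined over $\Q$. By (H1), it is the Lie algebra of an abelian subscheme.

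We have found a proper abelian subvariety of $A_{\overline K}$ whose Lie algebra contains $\cG$. The smallest abelian subvariety whose Lie algebra contains $\cG$ is therefore proper, and it is non-zero. It is Galois invariant, because $\cG$ is defined over $K$. This contradicts the simplicity of $A$.
\end{proof}

By (1), the number $d(\cG):=d(\cG,C)$ is the same for all general $C$. By (2), it is positive. We write
\[
m:=d(\Lie A)>0
\]
for the degree of the Hodge bundle along $C$. We have no bound on $m$, but it will cancel from the final estimates.

\begin{proposition}\label{slope}
For every model $B$ and every non-zero coherent subsheaf $\cS\subset\Omega_B$,
\[
\frac{c_1(\cS)\cdot\gamma}{\Rk\cS}\leqslant-\frac m\kappa .
\]
Moreover, the canonical class satisfies $K_B\cdot\gamma\leqslant-m$.
\end{proposition}

\begin{proof}
Let $\cG$ be the image under $\rho$ of the generic fibre of $\cS$, and let $r=\Rk\cS$. We first show that
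\begin{equation}\label{first}
c_1(\cS)\cdot\gamma\leqslant-d(\cG).
\end{equation}
Take $K'$ and $B'$ as in the proof of Lemma \ref{nef}, and let $X'$ be the normalization of $X$ in a compositum of $\C(X)$ and $K'$. Outside a subset of codimension two, $X'$ maps to both $B$ and $B'$. There $\rho$ defines a rational homomorphism from the pull-back of $\Omega_B$ to that of $E^*$. By Definition \ref{def:proj}, it has no pole along any prime divisor, so it is regular.

The general curve $C$ avoids the image of the subset that we removed. On a finite cover $C'$ of $C$, we thus get a regular and generically bijective map $\Omega_B|_{C'}\to E^*|_{C'}$. Composing its $r$-th exterior power with $\det\cS\to\Omega^r_B$ gives a non-zero map $\det\cS|_{C'}\to\det\cG_{C'}$. This proves (\ref{first}). For $\cS=\Omega_B$, it gives $K_B\cdot\gamma\leqslant-m$ on every model.

It remains to bound $d(\cG)$ from below. Let $(B_1,L)$ be given by Lemma \ref{nef}. We use the theorem of Miyaoka and Mori \cite{MiM}, in the form \cite[II.5.8]{Ko}. It states that if $C\to B_1$ is a curve with $K_{B_1}\cdot C<0$ and $L$ is nef, then through every point of its image there is a rational curve $R$ with
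\[
L\cdot R\leqslant2n\,\frac{L\cdot C}{-K_{B_1}\cdot C}.
\]
The right-hand side is at most $2nN\,d(\cG)/m$. If this number were less than $1$, the non-negative integer $L\cdot R$ would vanish. As the curves $C$ cover a dense open set, this would contradict Lemma \ref{nef}(2). Hence $d(\cG)\geqslant m/(2nN)$. We conclude with (\ref{first}) and $r\leqslant n$.
\end{proof}

\subsection{The families with a polarization of given degree}

For a rational map $\varphi:B\dashrightarrow\PP^r$, let $h(\varphi)$ be the degree of the pull-back of $\OO(1)$ to $C$. On a model where $\varphi$ is a morphism, $h(\varphi)=\varphi^*\OO(1)\cdot\gamma$. In particular, $h(g)$ is defined for $g\in K$.

\begin{lemma}\label{degree}
If $\varphi$ is birational onto its image $Y$, then $\deg Y\leqslant2\,\bigl(2\kappa\,h(\varphi)/m\bigr)^n$.
\end{lemma}

\begin{proof}
Let $L$ be a line bundle on a model $B$, with $W=H^0(B,L)\neq0$. Put $\cW_0=W\otimes\OO_B$. For $j\geqslant1$, let $\cW_j$ be the kernel of the map from $\cW_0$ to the bundle of $(j-1)$-jets of $L$. Then $\cW_j=0$ for large $j$, and
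\[
\cW_j/\cW_{j+1}\subset\Sym^j\Omega_B\otimes L .
\]
Let $r_j$ be the rank of this quotient, so that $\sum r_j=\dim W$ and $r_j\leqslant\binom{n+j-1}{j}$.

For a movable class, the maximal slope of a tensor product of vector bundles is the sum of the maximal slopes \cite[Theorem 4.2]{GKP}. By Proposition \ref{slope}, the subsheaves of $\Sym^j\Omega_B\subset\Omega_B^{\otimes j}$ therefore have slope at most $-jm/\kappa$. It follows that
\[
0=c_1(\cW_0)\cdot\gamma\leqslant\sum_jr_j\,(L\cdot\gamma-jm/\kappa).
\]
With $t=\kappa\,(L\cdot\gamma)/m$, this reads $\sum jr_j\leqslant t\dim W$. The indices $j\leqslant2t$ thus account for at least half of $\dim W$, and
\[
\dim H^0(B,L)\leqslant2\binom{n+\lfloor2t\rfloor}{n}.
\]
We apply this to $L=\varphi^*\OO(k)$, on a model where $\varphi$ is a morphism, and let $k\to\infty$.
\end{proof}

We must now describe the triple $(K,A,\rho)$ by a map $\varphi$ for which $h(\varphi)/m$ is bounded. Recall that $Z(A):=(A\times A^\vee)^4$ has a principal polarization over $K$ (Zarhin's trick \cite{Za}). It is isogenous to $A^8$.

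\begin{lemma}\label{gener}
There is a constant $c_1=c_1(n)$ such that $K=\C(g_1,\dots,g_{n+1})$, where $g_1,\dots,g_n$ are algebraically independent and $h(g_i)\leqslant c_1m$ for all $i$.
\end{lemma}

\begin{proof}
Fix an embedding of the coarse moduli space of principally polarized abelian varieties of dimension $8n$ by modular forms of some weight $k_0$. These forms are sections of $(\det E)^{\otimes k_0}$ which remain regular on semi-abelian schemes \cite[Chapter V]{FC}. Hence the period map $p$ of $Z(A)$ satisfies $h(p)\leqslant8k_0m$. It is generically finite, by maximal variation. Take a model $B$ on which $p$ is a morphism, and put $D=p^*\OO(1)$.

Blow up two distinct points $x,y$ of the open set where $p$ is finite and immersive, and call the exceptional divisors $F_x,F_y$. Then $D-F_x$ and $D-F_y$ are nef, since their base loci are finite. So $(2n+1)D-nF_x-nF_y$ is nef and big. By the Kawamata-Viehweg vanishing theorem, the system $|K_B+(2n+1)D|$ separates $x$ and $y$. It therefore defines a map $\psi$ which is birational onto its image. Since $\gamma$ is movable and $K_B\cdot\gamma<0$,
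\[
h(\psi)\leqslant\bigl(K_B+(2n+1)D\bigr)\cdot\gamma\leqslant8k_0(2n+1)\,m .
\]
We take $g_i=s_i/s_0$, for general sections $s_0,\dots,s_{n+1}$ of this system.
\end{proof}

A period map determines neither $A$, because of twists, nor $\rho$. We recover both by adding a basis of the Lie algebra. Let $\cF_{q,d}$ be the moduli space of abelian varieties of dimension $q$ with a polarization of degree $d$ and a basis $\xi_1,\dots,\xi_q$ of the Lie algebra.

\begin{lemma}\label{frames}
The space $\cF_{q,d}$ is a fine moduli space. There are a locally closed embedding $\cF_{q,d}\subset\PP^r$ and a constant $c_2=c_2(q,d)$ such that every rational map from a smooth projective curve $C$ to $\cF_{q,d}$ has degree at most
\[
c_2\Bigl(\deg E+\sum_{i=1}^q\deg(\xi_i)_\infty\Bigr).
\]
Here $(\xi_i)_\infty$ is the polar divisor of $\xi_i$ as a section of $E^*$. The degrees are computed on a cover $C'$ where the $3$-torsion is constant, and divided by $[C':C]$.
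\end{lemma}

\begin{proof}
Let $\cM$ be the fine moduli space of abelian varieties of dimension $q$ with a polarization of degree $d$ and a basis of the $3$-torsion. The group $G=\GL_{2q}(\Z/3)$ acts on it. Automorphisms of an abelian variety act faithfully on its Lie algebra, so $G$ acts freely on the bundle of bases of $E^*$. The quotient is $\cF_{q,d}$, and the universal family descends to it.

Choose a smooth projective $G$-equivariant compactification $\overline\cM$, with simple normal crossing boundary, which dominates the Baily-Borel compactification. A power of $\det E$ is the pull-back of an ample bundle on the latter. Consequently, for every line bundle $H$ on $\overline\cM$, there is an integer $c$ such that $(\det E)^{\otimes c}\otimes H^{-1}$ is generated over $\cM$ by its global sections. This gives $\deg H\leqslant c\deg E$ on every curve that meets $\cM$.

Let $P\to\overline\cM$ be the projective completion of $(E^*)^{\oplus q}$, with divisor at infinity $D_\infty$. Embed the projective scheme $P/G$, which contains $\cF_{q,d}$, in some $\PP^r$. On each of the finitely many components of $P$, the pull-back of $\OO(1)$ has the form $\OO(kD_\infty)\otimes H$, with $k>0$. The given map lifts to $C'\to P$, and the degree of $D_\infty$ on $C'$ is at most the total number of poles of the $\xi_i$. The inequality follows.
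\end{proof}

\begin{proposition}\label{fixed}
Fix $n$, $k$ and $d$. Consider the families $(K,A,\rho)$ of Theorem \ref{main}, each with an abelian variety $A'$ over $K$ which is isogenous to $A^k$ and has a polarization of degree $d$.
\begin{enumerate}
\item[(1)] There are a smooth family $\mathcal U\to S$ of irreducible varieties, of finite type over $\C$, and a polarized abelian scheme over $\mathcal U$, such that each pair $(K,A')$ occurs at the generic point of some $\mathcal U_s$.
\item[(2)] The families $(K,A,\rho)$ for which $A$ itself has a polarization of degree $d$ form a bounded class.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $g_1,\dots,g_{n+1}$ as in Lemma \ref{gener}, and a model $B$ on which they are morphisms to $\PP^1$. The vectors $\rho(dg_1),\dots,\rho(dg_n)$ form a basis of $\Lie A$. The polar divisor of $dg_i$ is at most twice that of $g_i$, and we saw in the proof of Proposition \ref{slope} that $\rho$ is regular along $C'$. So the polar divisor of $\rho(dg_i)$ has normalized degree at most $2c_1m$.

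An isogeny $A^k\to A'$ sends $k$ copies of this basis to a basis of $\Lie A'$. We obtain a rational map $\chi:B\dashrightarrow\cF_{kn,d}$, and Lemma \ref{frames} gives
\[
h(\chi)\leqslant c_2\,(k+2knc_1)\,m .
\]
Now consider the map
\[
\varphi=(g_1,\dots,g_{n+1},\chi):B\dashrightarrow(\PP^1)^{n+1}\times\PP^r,
\]
followed by the Segre embedding. It is birational onto its image $Y$, and $h(\varphi)/m$ is bounded in terms of $n,k,d$. By Lemma \ref{degree}, so is $\deg Y$.

The varieties $Y$ therefore belong to finitely many Chow varieties. On a member $Y$ of these, consider the open set which is smooth, lies in $\C^{n+1}\times\cF_{kn,d}$, and on which the first $n$ coordinates define an \'etale map. We keep the irreducible members for which this set is not empty. After a stratification of the parameter space, these open sets form a smooth family $\mathcal U\to S$. The pull-back of the universal abelian scheme over $\cF_{kn,d}$ gives (1).

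For (2), we take $k=1$, $A'=A$ and the identity as isogeny. We define $\Omega_{\mathcal U/S}\to\Lie\cA$ by $dg_i\mapsto\xi_i$ for $1\leqslant i\leqslant n$. This map restricts to $\rho$.
\end{proof}

\subsection{The degree of the polarization}

\begin{proposition}\label{polar}
For the families of Theorem \ref{main}, there are finitely many monodromy groups up to conjugacy, and $A$ has a polarization of degree bounded in terms of $n$.
\end{proposition}

\begin{proof}
We apply Proposition \ref{fixed}(1) to $A'=Z(A)$, with $k=8$ and $d=1$. After a further stratification of $S$, the map $\mathcal U\to S$ is topologically locally trivial \cite{Ver}. So there is a finite list of triples $(\Lambda_i,\psi_i,G_i)$ which contains, up to isomorphism, the homology lattice, the polarization form and the monodromy group of every $Z(A)$.

The lattice $H_1(A,\Z)$ is then a $G_i$-stable sublattice of $\Lambda_i$, of rank $2n$. By (H1), the image of $\Z[G_i]$ in $\mathrm{End}\,\Lambda_i$ is an order in a semisimple $\Q$-algebra. By the Jordan-Zassenhaus theorem \cite[26.4]{Re}, such an order has finitely many lattices of given rank, up to isomorphism. For each $i$, we fix one representative $\Lambda'\subset\Lambda_i$ of each isomorphism class of $G_i$-stable sublattices of rank $2n$. The monodromy group of $A$ is the image of $G_i$ in one of the groups $\GL(\Lambda')$. This proves the first assertion.

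An isomorphism of $G_i$-modules $H_1(A,\Z)\to\Lambda'$ defines a flat injection of the local system of $A$ into that of $Z(A)$. Since $Z(A)$ is isogenous to $A^8$, this injection commutes with $J$ by Lemma \ref{split}(3). By (H1), it comes from a homomorphism $A\to Z(A)$ with finite kernel. The pull-back of the principal polarization is a polarization of $A$, of degree $|\det(\psi_i|_{\Lambda'})|$. This number takes finitely many values.
\end{proof}

\section{The decomposition of reducible systems}\label{s5}

The families of Theorem \ref{main} are the building blocks of all systems of maximal variation.

\begin{theorem}\label{reducible}
Let $(K,A,\rho)$ be the Lagrangian family of an a.c.i.\ system of maximal variation on a projective Poisson variety of dimension $2n$. There are subfields $K_j\subset K$ and Lagrangian families $(K_j,A_j,\rho_j)$, of dimensions $n_j$ with $\sum n_j=n$, such that:
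\begin{enumerate}
\item[(1)] each $(K_j,A_j,\rho_j)$ belongs to the bounded class of Theorem \ref{main} in dimension $n_j$;
\item[(2)] $K$ is finite over the compositum of the $K_j$;
\item[(3)] there is an isogeny $\prod_j(A_j)_K\to A$ which identifies $\bigoplus_j\rho_j$ with $\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Poincar\'e's theorem, there are $K$-simple abelian subvarieties $A'_j\subset A$ such that $\prod A'_j\to A$ is an isogeny. Let $n_j=\dim A'_j$, and let $V_j\subset\Lambda_\R$ be the corresponding local subsystem. By Lemma \ref{split}(1), the period map of $A'_j$ has an image of dimension $n_j$. Let $K_j$ be the algebraic closure in $K$ of the function field of this image. After shrinking $U$, the inclusion $K_j\subset K$ comes from a smooth surjection $\phi_j:U\to U_j$ with connected fibres.

By Lemma \ref{split}(2), $V_j=\phi_j^*T^*U_j$, and $\Lambda\cap V_j$ is the pull-back of a polarized local system of lattices of closed $1$-forms on $U_j$. By (H1), it defines an abelian variety $A_j$ over $K_j$, with $(A_j)_K=A'_j$. The identification $\rho_j$ of $T^*U_j$ with its Lie algebra is algebraic, because its pull-back is the restriction of $\rho$. The equality $T^*U=\bigoplus_j\phi_j^*T^*U_j$ gives (2) and (3).

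The family $(K_j,A_j,\rho_j)$ is irreducible and has maximal variation. The isogeny identifies the Lie algebra of a semi-abelian model of $A$ with the direct sum of those of the $A'_j$. So if $\rho$ has no pole at a valuation $w$, then $\rho_j$ has no pole at $w|_{K_j}$, whenever this restriction is non-trivial. By Proposition \ref{nopole}, $(K_j,A_j,\rho_j)$ is of projective type, with the same variety $X$. This gives (1).
\end{proof}

\section{A conjectured generalization}\label{s6}

Remark \ref{rem:sharp}(2) shows that the polarization cannot be bounded for all a.c.i.\ systems. That example has trivial monodromy, and the last assertion of Theorem \ref{main} may well need no hypothesis on the tori.

\begin{conjecture}
For each $n$, the monodromy groups of all a.c.i.\ systems on projective Poisson varieties of dimension $2n$ fall into finitely many conjugacy classes in $\GL_{2n}(\Z)$.
\end{conjecture}

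The conjecture holds for isotrivial systems, whose monodromy groups are finite, and for irreducible systems of maximal variation, by Theorem \ref{main}. Two difficulties remain. For reducible systems, we have not bounded the finite extension in Theorem \ref{reducible}(2). For intermediate variation, the rational curves in the proof of Proposition \ref{slope} may lie in the fibres of the period map, and Lemma \ref{nef}(2) is then no longer available.

\end{document}
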